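\documentclass{svmult}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url}

\begin{document}

\title*{Universal computation with interfering patterns in one row of a Life-like automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Universal computation in one row of a Life-like automaton}
\institute{}

\maketitle

\begin{abstract}
The Life-like rule $B2/S2345$ is known to support logic gates and binary adders, each of which can be used once. We prove that it simulates every one-dimensional cellular automaton, exactly, for unlimited time, and with constant overhead in space and time. The simulation takes place in a straight channel five cells high, of which only the middle row ever changes. This row performs {\sc xor} everywhere except at equally spaced cells that perform {\sc and}. Circuits are laid out in the firing times of these cells, and the echoes of a firing serve as wires. It follows that, for finite patterns of height seven, prediction is $\mathsf{P}$-complete, deciding whether a cell is ever alive is $\mathsf{PSPACE}$-hard, and oscillators can have exponential periods. For eventually periodic channels it is undecidable whether a cell is ever alive. The results hold for 32 rules, including $B2/S23456$ and $B2/S2345678$. No proof relies on a computer.
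\end{abstract}

\section{Introduction}

Conway's Game of Life is universal in several senses. It can run register machines~\cite{BCG82} and Turing machines~\cite{Ren02}, and it can simulate other cellular automata block by block~\cite{DR99}. These constructions depend on components that recover after a signal has passed. Such components are hard to obtain in a rule where two live neighbors cause a birth, because small disturbances tend to explode.

Mart\'{\i}nez, Adamatzky, Morita and Margenstern~\cite{MAMM10} controlled the explosions of $B2/S2345$ by confining them between indestructible still lifes. Growing patterns compete at the junctions of the resulting channels. This yields {\sc and}, {\sc or}, {\sc not} and {\sc majority} gates, and full adders (see also~\cite{MMAM10}). Their work followed studies of $B2/S23456$ and $B2/S2345678$~\cite{MAC08,MAMC08}. The latest development known to us adds five-input and cascaded majority gates~\cite{MANM21}. All these devices are fixed circuits whose signals fill the channels, so a gate works only once.

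Goles, Montealegre, Perrot and Theyssier~\cite{GMPT18,The21} showed that such \emph{transient} circuits are strictly weaker than \emph{repeatable} ones. Transient circuits can make prediction $\mathsf{P}$-complete, as they do in Life without Death~\cite{GM96}, but they do not let a bounded region go on computing. We know of no earlier construction of repeatable circuits in the three rules above, and of no earlier completeness or undecidability theorem for them.

In this paper we show that a channel of height five in $B2/S2345$ simulates any one-dimensional cellular automaton (Theorem~\ref{thm:sim}). The simulation is an injective block encoding, of the kind used to define intrinsic universality~\cite{Oll09}. A finite piece of channel therefore runs any machine with proportional memory for as long as we wish. This determines the complexity of the basic prediction problems (Theorem~\ref{thm:cx}). The channel has no junctions, bends or crossings.

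Several ingredients come from earlier work. Life-like patterns that emulate a one-dimensional {\sc xor} rule are familiar to Life enthusiasts; see~\cite{Joh10} for an example. The algebra of Rule 90 and its Chebyshev polynomials are treated in~\cite{MOW84,Sut00}. Letting one nonlinear element play many roles at different times is the principle of delay-line computers and of the virtual nodes of~\cite{App11}. Computation by totalistic rules on graphs that the designer may choose is studied in~\cite{GAMR21,Cubic26}. Our graph is a path on which every signal travels both ways, and the main work is to obtain directed, reusable circuits on it.

\section{Life rule $B2/S2345$}

The cells of $\mathbb{Z}^2$ are dead (0) or alive (1). All are updated together, according to the number of live cells among their eight neighbors:

\begin{enumerate}
\item Birth: a dead cell becomes alive if this number is 2.
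\item Survival: a live cell stays alive if this number is 2, 3, 4 or 5.
\item Death: in every remaining case the new state is 0.
\end{enumerate}

In our patterns no dead cell ever has seven or more live neighbors, and no live cell has six or more. Everything below therefore holds for the 32 rules obtained by also allowing birth on any subset of $\{7,8\}$ and survival on any subset of $\{6,7,8\}$. We write $\Phi$ for the global map of any one of them. States are added and multiplied in $\mathbb{F}_2$.

\subsection{A stable channel in $B2/S2345$}

Let $L=2^k$ with $k$ odd. We call the cell $(5Li,0)$ \emph{site} $i$. The $5L-1$ cells between consecutive sites form a \emph{segment}. Its length is divisible by three, since $L\equiv2\pmod 3$. The \emph{frame} of the channel consists of the two rows $y=\pm2$ and the \emph{teeth}
\[
(5Li+2,1),\ (5Li+5,1),\ \dots,\ (5L(i+1)-2,1),\qquad i\in\mathbb{Z}.
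\]
Each cell of a segment touches exactly one tooth, and a site touches none.

To close the channel on the left at site 0, delete the teeth with $x<0$ and the wall cells with $x<-3$, and add the cells $(-2,y)$ with $|y|\le3$. The channel can be closed at any site, on the left or on the right, by a translate or mirror image of this cap (Fig.~\ref{fig:channel}). An end site is called \emph{mute}.

\begin{figure}[th]
\begin{verbatim}
        y =  3     .#.......................#.
        y =  2     ###########################
        y =  1     .#...#..#..#...#..#..#...#.
        y =  0     .#.o+++++++++*+++++++++o.#.
        y = -1     .#.......................#.
        y = -2     ###########################
        y = -3     .#.......................#.
\end{verbatim}
\caption{A closed channel with $L=2$, showing the frame (\texttt{\#}), two segments (\texttt{+}), an ordinary site (\texttt{*}) and two mute sites (\texttt{o}).}
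\label{fig:channel}
\end{figure}

A configuration at time $t$ is \emph{admissible} if its live cells are those of the frame, together with some segment cells and non-mute sites $(x,0)$ for which $x+t$ is even. Let $u_t(x)$ be the state of $(x,0)$.

\begin{lemma}\label{lem:channel}
An admissible configuration stays admissible, and
\[
u_{t+1}(x)=
\begin{cases}
u_t(x-1)+u_t(x+1) & \text{in a segment},\\
u_t(x-1)\,u_t(x+1) & \text{at a non-mute site}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Three consecutive cells of row 0 include at most two live cells. Three consecutive cells of row 1 include at most one tooth. Away from the caps, the numbers of live neighbors are therefore as follows.
\begin{center}
\begin{tabular}{l@{\quad}c@{\qquad}l@{\quad}c}
\hline
live cells & neighbors & dead cells & neighbors\\
\hline
row $2$ & 2--3 & row $1$ & 3--6\\
teeth & 3--5 & row $-1$ & 3--5\\
row $-2$ & 2 & rows $\pm3$ & 3\\
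 & & rows $|y|\ge4$ & 0\\
\hline
\end{tabular}
\end{center}
None of these cells changes.

Consider a segment cell or site $(x,0)$. If $x+t$ is even, its two neighbors in the row are dead. It then has at most one live neighbor and is dead at time $t+1$, as the formula says. If $x+t$ is odd, the cell is dead, and it is born exactly when it has two live neighbors. This requires exactly one live neighbor in the row if the cell touches a tooth, and two otherwise.

At a left cap at site 0, the live cells $(-2,0)$, $(-2,\pm1)$, $(-2,\pm2)$, $(-2,\pm3)$, $(-3,\pm2)$, $(-1,\pm2)$ have 2, 4, 4, 3, 3, 4 live neighbors respectively. The dead cells $(-3,0)$, $(-3,\pm1)$, $(-3,\pm3)$, $(-1,0)$, $(-1,\pm1)$, $(-1,\pm3)$ have 3, 4, 3, 3, 5, 4. All other cells with $x<0$, and the mute site, have at most one. So none of them changes. A right cap is symmetric. \qed
\end{proof}

\section{Computing with interfering patterns}

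We say that a site \emph{fires} when it is alive. A firing starts a Rule 90 pattern in both adjacent segments, and within a segment such patterns add. Put
\[
P=6L,\qquad J=\{2,4,8,\dots,L\}.
\]

\begin{lemma}\label{lem:echo}
Let the segment $1,\dots,5L-1$ be dead at time 0. Prescribe that cell 0 is alive at time 0 only and that cell $5L$ is always dead. Put $U_x=\sum_t u_t(x)z^t$. Then
\[
zU_1=\sum_{j\in J}z^j+H,\qquad zU_{5L-1}=z^{3L}H,\qquad\text{where } H=\sum_{l\ge1,\ 3\nmid l}z^{2Ll}.
\]
From time $L$ on, the contents of the segment repeat with period $P$.
\end{lemma}

\begin{proof}
Put $\xi=1/z$, $C_0=0$, $C_1=1$ and $C_{n+1}=\xi C_n+C_{n-1}$. We have $U_{x-1}=\xi U_x+U_{x+1}$, $U_0=1$ and $U_{5L}=0$. Hence $U_x=C_{5L-x}/C_{5L}$.

Induction gives $C_{m+n}=C_mC_{n+1}+C_{m-1}C_n$. Thus $C_{2n}=\xi C_n^2$ and $C_{2n-1}=C_n^2+C_{n-1}^2$, so that
\[
\frac{zC_{2n-1}}{C_{2n}}=z^2+\Big(\frac{zC_{n-1}}{C_n}\Big)^2,\qquad
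\frac{z}{C_{2n}}=\Big(\frac{z}{C_n}\Big)^2 .
\]
Since $C_4=\xi^3$ and $C_5=\xi^4+\xi^2+1$, we have $zC_4/C_5=z^2/(1+z^2+z^4)$ and $z/C_5=z^5/(1+z^2+z^4)$. Doubling $k$ times gives both formulas, because $H=z^{2L}/(1+z^{2L}+z^{4L})$.

Finally, $C_{5L}=\xi^{5L-1}(1+z^{2L}+z^{4L})$. So $(1+z^{6L})U_x=(1+z^{2L})z^{5L-1}C_{5L-x}$ is a polynomial in $z$ of degree less than $7L$. This is the stated periodicity. \qed
\end{proof}

To absorb the factor $z^{3L}$, define the \emph{local time} of a site as the true time at even sites, and the true time minus $3L$ at odd sites. A \emph{class} is a residue class of even local times modulo $2L$. Given a reference time $t_0$ in a class, the time $t_0+nP+2L\varphi$, with $\varphi\in\{0,1,2\}$, has \emph{period} $n$ and \emph{phase} $\varphi$.

The periodic part of the response in Lemma~\ref{lem:echo} extends to all times, as an oscillation of a segment with dead ends. We call a sum of even time shifts of this oscillation a \emph{background}. For a single shift, Lemma~\ref{lem:echo} shows that both end sites have a live neighbor in the segment just before the same local times, namely two phases of one class. So a background has the same effect $b(t)$ at both ends. We record the values of $b$ in phases 0, 1, 2 of a class as a word. We may choose any of the words
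\[
000,\quad 011,\quad 101,\quad 110,
\]
independently for each segment and each class.

A \emph{schedule} specifies the state $g_i(t)$ of each site $i$ at each local time $t$. We require it to vanish at negative times, at odd times and at mute sites. Fill each segment with its background plus the responses to all firings of its two ends. The resulting space-time diagram is admissible at all times and obeys Lemma~\ref{lem:channel} in the segments. Define the \emph{echo} and the \emph{trace} of site $i$ by
\[
e_i(t)=\sum_{j\in J}g_i(t-j),\qquad h_i(t)=\sum_{l\ge1,\ 3\nmid l}g_i(t-2Ll).
\]
The trace is the parity of the earlier firings in the other two phases of the same class. Let $d_i=1$ for even $i$ and $d_i=0$ for odd $i$. By Lemma~\ref{lem:echo}, the diagram obeys Lemma~\ref{lem:channel} at site $i$ and even local time $t$ exactly when
\begin{equation}\label{eq:site}
g_i(t)=\prod_{i'=i\pm1}\big(e_i(t)+h_i(t)+h_{i'}(t-d_iP)+b_{ii'}(t)\big).
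\end{equation}
Here $b_{ii'}$ is the background between sites $i$ and $i'$. In particular, \emph{if \eqref{eq:site} holds at all non-mute sites for all even $t\ge2P$, then the diagram is an orbit of $\Phi$ from true time $3P$ on}.

Only the echo connects different classes in \eqref{eq:site}. We shall build each gate inside one class and connect the gates by echoes.

\subsection{Implementation of logic gates}

The \emph{color} of site $i$ is $i \bmod 4$. Our backgrounds repeat every four sites. A sequence of bits indexed by periods is written as a power series in $D$. Three such sequences $\alpha,\gamma,\beta$ \emph{follow the protocol} if
\begin{equation}\label{eq:protocol}
\begin{gathered}
\alpha=\sum_q x_qD^{n_q}(1+D^4),\qquad \gamma=\sum_q y_qD^{n_q+1}(1+D),\\
\beta=\sum_q x_qy_qD^{n_q+1}(1+D)
\end{gathered}
\end{equation}
for some bits $x_q,y_q$ and periods $n_q\ge0$ with $n_{q+1}\ge n_q+5$. Informally, $\alpha$ opens a gate, $\gamma$ probes it twice with result $\beta$, and $\alpha$ closes it again. The second firing of each pair erases the trace of the first.

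\begin{lemma}\label{lem:gates}
Fix a class and two adjacent colors. Let $S$ and $R$ denote any two neighboring sites of these colors. In each case below, assume that sites of the colors not mentioned have no firings and zero echo in the class, and that segments not mentioned carry $000$. The conclusions concern all non-mute sites, at the times of the class with period $n\ge0$.
\begin{enumerate}
\item[(a)] {\sc Copy}. Let $R$ fire only in phase 0, with $000$ on its left and $011$ on its right. Then \eqref{eq:site} reduces to the condition $g_R=e_R$ in phase 0. With the words $110$ and $101$ instead, it reduces to $g_R=e_R+1$ in phase 0.

\item[(b)] {\sc Block}. Let $S$ and $R$ never fire, and let each have a phase in which its echo always vanishes. Put on the outer side of each the nonzero word that is 0 in that phase. Then \eqref{eq:site} holds.

\item[(c)] {\sc And}. Let $\alpha,\gamma,\beta$ follow the protocol. Let $S$ fire only in phase 0, where its echo and its firings are both $\alpha$. Let $R$ fire only in phase 1, where its echo is $\gamma$ and its firings are $\beta$. Let each of $S$ and $R$, unless mute, have echo 1 in phase 2 of every period $n\ge0$. Put $011$ between them and $101$ on the outer side of $R$. Then \eqref{eq:site} holds.

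\item[(d)] {\sc Exit}. Let $\alpha,\beta$ be as in (c). Let $S$ never fire, and let its echo be $\alpha$ in phase 0 and zero in the other phases. Let $R$ fire only in phase 1, where its echo and its firings are both $\beta$. Put $101$ between them. Then \eqref{eq:site} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Each non-mute site that is not mentioned is joined by a segment with word $000$ to a site that does not fire in the class. The corresponding factor in \eqref{eq:site} is zero, as required.

(a) In phase 0 the traces vanish. Both factors equal $e_R$, or $e_R+1$ with the second pair of words. In the other phases the factors differ by 1, so their product is 0.

(b) The product is $e(e+b)$, and $b=1$ whenever $e=1$.

(c) Put $\sigma_n=\sum_{l\le n}\alpha_l$ and $\rho_n=\sum_{l\le n}\beta_l$. The factors in period $n$ are as follows, where $d$ and $e$ refer to the site in question.
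\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}l@{\quad}l@{\quad}l}
\hline
site & phase & outer factor & inner factor & product\\
\hline
$S$ & 0 & $\alpha_n$ & $\alpha_n+\rho_{n-1-d}$ & $\alpha_n(1+\rho_{n-1-d})$\\
$S$ & 1 & $e+\sigma_n$ & $e+\sigma_n+1$ & 0\\
$S$ & 2 & $1+\sigma_n$ & $\sigma_n+\rho_{n-d}$ & $(1+\sigma_n)\rho_{n-d}$\\
$R$ & 0 & $e+\rho_{n-1}+1$ & $e+\rho_{n-1}$ & 0\\
$R$ & 1 & $\gamma_n$ & $\gamma_n+\sigma_{n-d}+1$ & $\gamma_n\sigma_{n-d}$\\
$R$ & 2 & $\rho_n$ & $\rho_n+\sigma_{n-d}$ & $\rho_n(1+\sigma_{n-d})$\\
\hline
\end{tabular}
\end{center}
By \eqref{eq:protocol}, $\sigma_n=x_q$ for $n_q\le n\le n_q+3$ and $\rho_{n_q+1}=x_qy_q$. All other values of $\sigma$ and $\rho$ are zero. Hence, for both $d=0$ and $d=1$,
\[
\alpha_n\rho_{n-1-d}=0,\quad (1+\sigma_n)\rho_{n-d}=0,\quad
\gamma_n\sigma_{n-d}=\beta_n,\quad \rho_n(1+\sigma_{n-d})=0 .
\]
The six products are thus $\alpha_n,0,0,0,\beta_n,0$.

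(d) At $R$ we argue as in (a), with phase 1 in place of phase 0. At $S$ the outer factor is $e_S$, which vanishes in phases 1 and 2. In phase 0 the product is $\alpha_n(\alpha_n+\rho_{n-1-d}+1)=\alpha_n\rho_{n-1-d}=0$. \qed
\end{proof}

\subsection{Implementation of wires}

A \emph{network} is a finite directed graph in which every node has a color in $\mathbb{Z}/4$ and a \emph{layer} in $\{0,\dots,23\}$. Every arc preserves the color and increases the layer by 1 modulo 24. Each node is a \emph{sum}, a \emph{source}, or one of the four nodes of a \emph{gate}. A source has no incoming arcs. A gate uses two adjacent colors and consists of:
\begin{itemize}
\item a \emph{switch}, of the first color, in layer 0;
\item a \emph{probe}, of the second color, in layer 8;
\item two \emph{guards}, one of each color, in layer 16.
\end{itemize}
Each guard has a single incoming arc, which comes from a source. Switches and guards have no outgoing arcs. The graph need not be planar.

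Every site carries a copy of the nodes of its color, so a copy of a gate occupies two neighboring sites. Suppose that each copy of a node is given a \emph{signal} in $\mathbb{F}_2[[D]]$. Its \emph{input} is the sum of the signals on its incoming arcs, multiplied by $D$ if it lies in layer 0. The signals form a \emph{run} if:
\begin{itemize}
\item all signals at mute sites are zero;
\item at the other sites, sources have signal $1+D+D^2+\cdots$ and guards have signal 0;
\item the signal of a sum equals its input, except possibly in periods 0 and 1;
\item in each copy of a gate, the switch has input and signal $\alpha$, the probe has input $\gamma$ and signal $\beta$, and $\alpha,\gamma,\beta$ follow the protocol.
\end{itemize}
The exception in periods 0 and 1 will be used to load the initial data.

We now place a network in time. A \emph{group} is a gate or a single node outside the gates. Let $K$ be the total number of arcs and groups. Give them the distinct \emph{scales} $16,16^2,\dots,16^K$, with the arcs receiving the smallest ones. Set
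\[
L=8\cdot16^{K+1}=2^{4K+7}.
\]
A node $v$ in layer $\ell$, whose group has scale $\theta$, receives the time
\[
t(v)=\ell L/4+5\theta\in(0,P).
\]
The switch, the probe and the guards of a gate thus occupy phases 0, 1 and 2 of one class.

Consider an arc $v\to w$ of scale $\theta$. Let $a=t(v)$. Let $a'=t(w)$, or $a'=t(w)+P$ if $w$ is in layer 0. Both are multiples of $16\theta$, and $16\theta<L/8<a'-a<3L/8$. Insert \emph{relays}, with the color and scale of the arc, at the times
\begin{equation}\label{eq:relays}
a+\theta,\qquad a+5\theta+\lambda,\qquad a'-3\theta,\qquad a'-\theta .
\end{equation}
Here $\lambda$ runs through the partial sums of the binary expansion of $a'-a-16\theta$, including 0 and the whole sum. This gives a \emph{chain} from $a$ to $a'$. Its \emph{steps} are $\theta$, $4\theta$, the terms of that expansion, $8\theta$, $2\theta$ and $\theta$. All of them belong to $J$.

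Nodes and relays are called \emph{slots}, and we use the same letter for a slot and its time. A slot $s$ \emph{exposes} the times $s+j \bmod P$, $j\in J$, at the sites of its color. If sites fire only at their slots modulo $P$, then echoes vanish at all times that are not exposed.

\begin{lemma}\label{lem:wires}
The slots have the following properties.
\begin{enumerate}
\item[(i)] Distinct slots lie in distinct classes, unless they belong to the same gate.
\item[(ii)] If a slot $s$ exposes a time in the class of a slot $s'$, then a step of some chain leads from the class of $s$ to the class of $s'$.
\item[(iii)] In a class without slots, the exposed sites are confined to two adjacent colors, and each is exposed in at most two phases.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ have scale $\theta$, let $s'$ have a larger scale, and suppose that
\begin{equation}\label{eq:meet}
s+j\equiv s'+j' \pmod{2L},\qquad j,j'\in J\cup\{0\}.
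\end{equation}
Modulo $16\theta$ we have $s'\equiv0$ and $s\equiv r\theta$ with $r\in\{1,5,-3,-1\}$. So $j'-j\equiv r\theta$ is an odd multiple of $\theta$. Hence one of $j,j'$ equals $\theta$, and the other is zero or a larger power of two. If $j'=\theta$, then $r\equiv1,-1,-3$ or $-7\pmod{16}$. If $j=\theta$, then $r\equiv-1,1,3$ or $7$. In particular $r\ne5$, so $s$ is a relay of some arc $v\to w$. The table lists all possibilities. The symbol $*$ denotes a multiple of $16\theta$, possibly zero.
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}l}
\hline
row & $s$ & $j$ & $j'$ & consequence modulo $2L$\\
\hline
1 & $a+\theta$ & $*$ & $\theta$ & $s'\equiv t(v)+j$\\
2 & $a+\theta$ & $\theta$ & $2\theta$ & $s'\equiv t(v)$\\
3 & $a'-\theta$ & $\theta$ & $*$ & $s'+j'\equiv t(w)$\\
4 & $a'-\theta$ & $2\theta$ & $\theta$ & $s'\equiv t(w)$\\
5 & $a'-3\theta$ & $4\theta$ & $\theta$ & $s'\equiv t(w)$\\
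\hline
\end{tabular}
\end{center}

(i) No row has $j=j'=0$, so slots of different scales lie in different classes. Slots of equal scale belong to one group, or are relays of one chain and differ by less than $L/2$.

(ii) For different scales, apply \eqref{eq:meet} with one of $j,j'$ equal to zero. Only rows 1 and 3 allow this. They give the first and the last step of a chain. A node cannot expose its own class, which settles the case of one group.

For two relays of one chain, a congruence $s'-s\equiv j \pmod{2L}$ is an equality, since $|s'-s|<L/2$ and $j\le L$. It remains to see that non-consecutive relays in \eqref{eq:relays} never differ by a power of two. If both have the form $a+5\theta+\lambda$, their difference has at least two nonzero binary digits. Otherwise their difference exceeds $8\theta$ and is not divisible by $16\theta$.

(iii) Among the slots that expose the class, choose $s$ of least scale. We claim that there is a group such that every exposing slot belongs to it or is a relay of an arc incident with it.

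This is clear if all exposing slots have the scale of $s$. Otherwise $s$ appears in the table. Take the group of $v$ if $s=a+\theta$, and the group of $w$ if not. Row 3 cannot occur, because the class contains no slot. By (i), each exposing slot $s'$ of larger scale lies in the chosen group, except in row 1 with $j\ne0$. In that case (i) and (ii) show that $s'$ is the first relay of an arc leaving the group. The exposing slots of the same scale as $s$ lie on its arc. This proves the claim.

Every exposing slot thus has the color of some node $v^*$ of the group, and lies less than $L/2$ from $t(v^*)$ modulo $P$. The times it exposes lie, modulo $P$, in the open interval $(t(v^*)-L/2,\ t(v^*)+3L/2)$. This interval contains at most one time of the class. So each node of the group accounts for at most one phase. A group is confined to two adjacent colors and has at most two nodes of each. \qed
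\end{proof}

A run determines a schedule. If the signal of a node $v$ at a site has coefficient 1 in period $n$, the site fires at local time $t(v)+nP$. It also fires at $s+nP$ for every relay $s$ of every arc leaving $v$. There are no other firings.

\begin{proposition}\label{prop:run}
For every network there are backgrounds, repeating every four sites, such that the schedule of every run gives an orbit of $\Phi$ from true time $3P$ on.
\end{proposition}

\begin{proof}
We choose the words and check \eqref{eq:site} for $t\ge2P$ in each class separately. In a class without slots, Lemma~\ref{lem:wires}(iii) lets us apply Lemma~\ref{lem:gates}(b).

The elements of $J$ are distinct modulo $2L$. By Lemma~\ref{lem:wires}(i) and (ii), a class that contains slots is therefore exposed only by the steps entering those slots, with one exception. The class of the first relay after a probe is also exposed by the other three nodes of that gate.

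Apart from this exception, the echo at a relay is the firing of its predecessor, the echo at a node is its input, and there is no other echo in the class. For a relay or a sum we use the first form of Lemma~\ref{lem:gates}(a). For a source we use the second form. In the class of a gate we use Lemma~\ref{lem:gates}(c), where the inputs of the guards supply the echo in phase 2.

For the exceptional class, let $\theta$ be the scale of the relay, and take the time of the switch plus $\theta$ as the reference time. The guards never fire. So the only echoes are $\alpha$ at the site of the switch in phase 0, and $\beta$ at the site of the probe in phase 1. The relay fires according to $\beta$, and Lemma~\ref{lem:gates}(d) applies. \qed
\end{proof}

\subsection{Implementation of cellular automata}

Let $F$ be a one-dimensional cellular automaton with state set $Q$ and local rule $f:Q^3\to Q$. Larger neighborhoods reduce to this case by grouping cells. Fix a state $0\in Q$. We also let $F$ act on finite and one-sided infinite words, by reading 0 beyond each end.

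\begin{theorem}\label{thm:sim}
There are integers $W,\tau\ge1$ and distinct patterns $E(s)$, $s\in Q$, of width $W$ and height 5, with the following property. For $c\in Q^{\mathbb{Z}}$, let $E(c)$ consist of the blocks $E(c_p)$ placed side by side on an otherwise dead plane. Then
\[
\Phi^{\tau}(E(c))=E(F(c)),
\]
and no cell outside the middle row ever changes.

The same holds for finite and one-sided infinite words, after a modification of the ends that does not depend on $c$. A word of length $N$ is then encoded in a box of size $(WN+7)\times7$.
\end{theorem}

\begin{proof}
Embed $Q$ in $\mathbb{F}_2^m$, sending 0 to the zero vector, and extend $f$ arbitrarily. Each output bit of $f$ is then a polynomial in $3m$ input bits.

\emph{Tokens.} A \emph{token} of value $x$ at period $n$ is the signal $xD^n(1+D)$ on a sum in layer 0. A path of 24 arcs through sums delays a token by one period. Paths may branch and merge, so tokens at one site can be copied, delayed and added.

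Suppose that neighboring sites hold tokens $x$ and $y$ at period $n$. Connect the first token to the switch of a new gate by four paths, of 24, 48, 72 and 96 arcs. Connect the second to the probe by a path of 56 arcs. The two inputs are
\[
(D+D^2+D^3+D^4)\,xD^n(1+D)=xD^{n+1}(1+D^4)
\quad\text{and}\quad yD^{n+2}(1+D),
\]
as \eqref{eq:protocol} requires. A path of 16 arcs from the probe yields a token $xy$ at the second site at period $n+3$. With $y=1$ this moves a token to a neighboring site. To multiply two tokens held at the same site, we first move one of them to a neighbor.

\emph{The network.} Cell $p$ of $F$ uses the sites $4p,\dots,4p+3$. Certain sums in layer 0, called \emph{registers}, hold tokens at period 0. Every non-mute site has a clock register of value 1. Site $4p+2$ also has $m$ data registers, which hold $c_p$. Each register feeds only an \emph{initial path} of 96 arcs.

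An acyclic network attached to the ends of these paths moves copies of the data four sites to the left and four sites to the right. It then evaluates the polynomials of $f$ at the sites of color 2. The clocks supply every token of value 1 that is needed. Choose an even $T\ge6$ such that all signals described so far, apart from those of sources, end before period $T$. Finally, add paths that return the new data and the clock values to the registers as tokens at period $T$.

For a word $c_0\dots c_{N-1}$, close the channel at sites 0 and $4N$. For a one-sided word, close it at site 0. A gate with a mute switch follows the protocol with $x=0$, and a gate with a mute probe follows it with $y=0$. The end cells therefore receive the state 0 from outside, as required.

\emph{The run.} Let $G(c)$ denote the signals of one round, as just described. In it, the registers carry only their tokens at period 0, and the non-mute sources carry $1+D+\dots+D^{T-1}$. Then
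\[
\sum_{q\ge0}D^{qT}G(F^q(c))
\]
is a run. Indeed, each gate is used once every $T$ periods, and the signal of a register differs from its input only in periods 0 and 1. By Proposition~\ref{prop:run}, this run gives an orbit from true time $3P$ on. Define $E(c)$ as the configuration at that time, and put $W=20L$ and $\tau=TP$.

\emph{Blocks.} Up to time $3P$, the only firings that depend on $c$ belong to the data registers and their initial paths. Those at site $4p+2$ depend only on $c_p$, and their responses are confined to the two adjacent segments. Everything else repeats every four sites, apart from fixed changes at closed ends. So the columns $Wp\le x<W(p+1)$ contain a block that depends only on $c_p$.

The last nodes of the initial paths display the bits of $c$ in period 4, which comes after time $3P$. Hence $E(c)$ determines $c$, and the blocks are distinct.

\emph{Exact return.} In $G(c)$ every slot fires an even number of times at each site, because every signal is a polynomial divisible by $1+D$. For sources this uses the fact that $T$ is even. The firings of one slot are congruent modulo $P$. They all occur before local time $(T+2)P$, and so more than $L$ steps before true time $(T+3)P$. By the periodicity in Lemma~\ref{lem:echo}, their responses cancel in pairs at that time. What remains are the backgrounds, which have period $P$, and the run for $F(c)$ delayed by $TP$. Thus the configuration at time $3P+\tau$ is $E(F(c))$.

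By Lemma~\ref{lem:channel}, only the middle row changes. \qed
\end{proof}

\subsection{Complexity of prediction}

Finite patterns are given as arrays of cells. The reductions in (a) and (b) use logarithmic space.

\begin{theorem}\label{thm:cx}
The following hold for $B2/S2345$ and for each of the other 31 rules.
\begin{enumerate}
\item[(a)] Given a finite pattern of height 7, a cell, and a time $t$ in unary, it is $\mathsf{P}$-complete to decide whether the cell is alive at time $t$.
\item[(b)] Given an admissible configuration of a channel closed at both ends, and a cell, it is $\mathsf{PSPACE}$-complete to decide whether the cell is ever alive.
\item[(c)] The question in (b) is undecidable for eventually periodic configurations of a channel closed at one end.
\item[(d)] There are oscillators confined to an $n\times7$ box whose periods are $2^{\Theta(n)}$.
\end{enumerate}
\end{theorem}

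\begin{proof}
Direct simulation solves (a) in polynomial time. It solves (b) in polynomial space, since the pattern stays in its box by Lemma~\ref{lem:channel}.

For the lower bounds, let $F$ simulate a fixed Turing machine with a one-sided tape, step by step, with 0 as the blank state. Let the machine accept only on its leftmost cell, and let halting configurations be fixed by $F$. Encode $Q$ so that the first bit is 1 exactly in the states that contain an accepting head. The map $E$ substitutes fixed blocks for letters, so it is computable in logarithmic space.

(a) Take a machine that decides a $\mathsf{P}$-complete language in polynomial time. Let $q$ bound its running time on the given input, and pad the input with $q$ blanks to obtain $c$. Let $v$ be the last node of the initial path of the first data register. Started from $E(c)$, site 2 is alive after $q\tau+P+t(v)$ steps exactly when the machine accepts.

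(b) Take a machine that decides a $\mathsf{PSPACE}$-complete language, and pad the input to its space bound. We need a cell that stays dead unless the machine accepts.

Let $w$ be the sum of color 1 that receives the first data bit as a token on its way to the left. Its copy at site 1 fires at some time exactly when the machine accepts. In the class of $w$, the segment between sites 0 and 1 carries $000$. Move the left cap to site $-1$. Give the new segment the word $011$ in the class of $w$, with $t(w)$ as the reference time, and $000$ in all other classes.

Keep the same schedule, in which site 0 never fires. The equations at the positive sites are unchanged. At site 0, which is no longer mute, the right side of \eqref{eq:site} is $h_1(t-P)$ in phases 1 and 2 of the class of $w$, and zero at all other times. If $w$ never fires at site 1, the diagram is an orbit and site 0 stays dead. If $w$ first fires there at local time $s$, the diagram agrees with the orbit before time $s+2L+P$. At that time site 0 is born in the orbit. So site 0 is ever alive exactly when the machine accepts.

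(c) Use the construction of (b) with a machine whose acceptance problem is undecidable. Encode the input followed by infinitely many blanks.

(d) Let $F$ simulate a cyclic binary counter between two end markers. It has periodic words of length $N$ and period $2^{\Omega(N)}$. By Theorem~\ref{thm:sim} and the injectivity of $E$, their encodings are oscillators of at least that period. No oscillator confined to an $n\times7$ box has period greater than $2^{7n}$. \qed
\end{proof}

\section{Conclusions}

Rule $B2/S2345$ supports reusable gates, rewritable memory and an exact simulation of every one-dimensional cellular automaton. In particular it runs every Turing machine with constant slowdown. One changing row between two straight walls is enough. The gates can be reused because every firing is later cancelled by another, whereas the competing patterns of~\cite{MAMM10,MANM21} leave their channels filled.

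The construction has costs. The constants $W$ and $\tau$ are exponential in the size of the network for the local rule, so the adders of~\cite{MAMM10} are far smaller for a single addition. Our walls are proved stable only for admissible contents, and we do not claim that they are indestructible.

We leave two questions open. The first is whether parallel channels can be coupled, so as to simulate all two-dimensional automata. The second is whether the question in Theorem~\ref{thm:cx}(c) remains undecidable for arbitrary finite patterns.

\end{document}
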